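# Sphere complexes are integrable exactly in dimensions 2, 3 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Schief proved that lattices of touching circles in which opposite circles of each cube are correlated are multidimensionally consistent. These lattices are governed by the real symmetric M-system, and hence by the discrete CKP equation. We solve the corresponding problem for oriented hyperspheres in ℝⁿ for every n. Correlated complexes are multidimensionally consistent if and only if n = 2, 3 or 5. In these dimensions a configuration of 27 touching spheres, together with an orientation condition for n = 5, characterises the Hermitian M-systems over ℝ, ℂ and ℍ. There is no other continuous consistent rule for correlated cubes, apart from the mirror image of the quaternionic one.

## 1. Introduction

### Known results

The M-system of [BS1] is

$$M^{ab}_l=M^{ab}-\frac{M^{al}M^{lb}}{M^{ll}},\qquad a,b\ne l,\tag{M}$$

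where a lower index denotes a unit shift on the lattice. The main results of [BS2] (Theorems 4.2, 4.3, 4.5 and Corollary 4.8) concern generic lattices of touching circles in ℝ². Opposite circles of every cube are correlated exactly when the lattice comes from a real symmetric solution of (M). These *fundamental circle complexes* are multidimensionally consistent, and are parametrised by solutions of the dCKP equation.

It is also shown in [BS2, §3.3] that complex Hermitian solutions give complexes of spheres in ℝ³. Their sphere-geometric characterisation is left open there. A quaternionic version in ℝ⁵ is announced without proof in [BS2, §7].

Later work treats the sign ambiguity in dCKP (Leaf [L]), the cluster and CKP structures of line complexes (Affolter [A]), and principal minors of Hermitian matrices (Al Ahmadieh and Vinzant [AV]). We know of no previous classification of the dimensions in which the theory exists, and of no uniqueness theorem for the consistent rule.

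### Definitions

Let n ≥ 2 and 𝕍 = ℝ^{n+1,2}. As usual in Lie geometry [C], a *sphere* is a null line [V] ⊂ 𝕍. Two spheres *touch* if they are orthogonal. Lie transformations are induced by O(𝕍).

A *complex* assigns spheres to the vertices of ℤ^m or {0,1}^m so that the ends of each edge touch, while the ends of each diagonal of an elementary square do not. A *cube* is a complex on {0,1}³. We label the vertices of {0,1}^m by subsets I and write V, V_i, V_{ij}, … for lifts to 𝕍.

*Cauchy data* on {0,1}^m are spheres [V_I], |I| ≤ 2, satisfying the same conditions for all pairs among these vertices. They form a manifold.

* A cube is **correlated** if a Lie transformation interchanges each of its spheres with the opposite one. This is the property that the correlations of [BS2] provide for circles.
* A cube is **fundamental** if its spheres are the corners of a 3×3×3 array of spheres with the following property. In each of the 27 axis-parallel rows the three spheres touch pairwise, and in the twelve rows along the edges they are distinct.

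A complex is correlated, or fundamental, if all its elementary cubes are. We shall see that fundamental implies correlated. For n = 5, a fundamental cube also has a *chirality* in {+, 0, −}, the sign of a determinant defined in §2.

### New results

**Theorem A.**

1. *Let n ∈ {2,3,5} and m ≥ 3. All Cauchy data in an open dense set extend to a fundamental complex on {0,1}^m. There is exactly one such extension for n = 2, 3, and there are exactly two for n = 5.*
2. *Let n = 4 or n ≥ 6. Then for some m there is a nonempty open set of Cauchy data on {0,1}^m, none of which extends to a correlated complex.*

Part 2 excludes every multidimensionally consistent rule for correlated cubes, with no assumption of rationality, continuity or symmetry. In particular it excludes the octonionic dimension n = 9. The obstruction cannot be seen on one cube: for n ≥ 4, seven generic spheres have an (n−4)-dimensional sphere of correlated completions. Our proof gives no explicit value of m.

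For the next theorem let 𝕂 = ℝ, ℂ, ℍ for n = 2, 3, 5. Encode the sphere with centre (c₀,c) ∈ ℝ⊕𝕂 and signed radius r by

$$X=\begin{pmatrix}r+c_0&c\\ \bar c&r-c_0\end{pmatrix}.$$

We call such spheres *finite*. A generic Lie transformation makes all spheres of a given complex finite.

**Theorem B.** *Let n ∈ {2,3,5}. For a complex X of finite spheres on ℤ^m or {0,1}^m, the following are equivalent.*

* *X is the lower right 2×2 block of a 𝕂-Hermitian solution of (M) of size m+2.*
* *X is fundamental and, if n = 5, no cube has negative chirality.*

No further genericity is needed. For n = 2, 3, this shows that our fundamental complexes are those of [BS2].

**Theorem C.** *Let Φ be a continuous map that assigns an eighth sphere to the Cauchy data in an open set of data on {0,1}³. Suppose that for every m a dense set of Cauchy data on {0,1}^m extends to correlated complexes in which each [V_{ijk}], i<j<k, is given by Φ. Then n ∈ {2,3,5}, and every cube produced by Φ is fundamental.*

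Thus each value of Φ is given by the Hermitian M-system or, for n = 5, by its mirror image.

The main idea is to let two lattice directions coalesce. This shows that the mere existence of extensions yields a continuous fundamental rule. Such a rule gives a continuous cross product of four vectors in ℝⁿ. We then use the following classical result.

**Theorem (Eckmann [E], Whitehead [W]; see also [BG]).** *Let 1 ≤ r < n. A continuous map assigning to each orthonormal r-frame in ℝⁿ a unit vector orthogonal to it exists only if r = n−1, or r = 1 and n is even, or (r,n) = (2,7) or (3,8).*

## 2. Single cubes

We use three consequences of the signature of 𝕍.

* **(F1)** The orthogonal complement of a totally isotropic plane is positive semidefinite, and its null vectors lie in that plane.
* **(F2)** The orthogonal complement of two non-orthogonal null vectors is Lorentzian. Orthogonal null vectors in it are proportional.
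* **(F3)** The four vectors of a square of a complex span a space Π of signature (2,2). So Π^⊥ is Euclidean of dimension n−1, and every subspace containing Π is nondegenerate.

In Cauchy data, V₃ does not lie in the span Π of the square V, V₁, V₂, V₁₂. Indeed, a null vector of Π orthogonal to V is orthogonal to V₁ or to V₂.

Call a lift **balanced** if on every elementary square

$$\langle V,V_{ij}\rangle+\langle V_i,V_j\rangle=0.\tag{1}$$

**Lemma 1.** *A complex is correlated if and only if it has a balanced lift. This lift can be prescribed arbitrarily on the coordinate axes, and is then unique.*

*Proof.* For any lift put r_{ij} = −⟨V,V_{ij}⟩/⟨V_i,V_j⟩. On a cube put q_k = (r_{ij})_k / r_{ij}, where {i,j,k} = {1,2,3}.

The rescaled lift μV is balanced exactly when the edge ratio μ_i/μ is divided by r_{ij} under each shift in a direction j ≠ i. This transport of edge ratios is path independent exactly when

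$$q_1=q_2=q_3\quad\text{on every cube.}\tag{2}$$

In that case the transported ratios form a closed multiplicative 1-form, because r_{ij} = r_{ji}. They therefore determine μ from its values on the axes. It remains to treat a single cube.

Suppose that σ ∈ O(𝕍) and σV_I = λ_I V_{I^c}. Then ⟨V_I,V_J⟩ = λ_Iλ_J⟨V_{I^c},V_{J^c}⟩. Hence

$$q_k=\frac{\varepsilon_k\lambda_{123}}{\lambda_{12}\lambda_{13}\lambda_{23}},\qquad \varepsilon_k=\lambda_k\lambda_{ij}.$$

Applying σ twice to ⟨V_i,V_j⟩ ≠ 0 gives ε_iε_j = 1 for all i ≠ j. So the ε_k are equal, and (2) holds.

Conversely, take a balanced lift and put

$$\ell_k=\frac{\langle V_{ik},V_{jk}\rangle}{\langle V_i,V_j\rangle},\qquad W_I=\Big(\prod_{k\in I}\ell_k\Big)V_{I^c},\qquad c=\ell_1\ell_2\ell_3.$$

Checking edges, face diagonals and long diagonals gives ⟨W_I,W_J⟩ = c⟨V_I,V_J⟩. The span of the V_I is nondegenerate, so V_I ↦ W_I defines a similarity of it. Its signature is (p,2) with p ≥ 3, so c > 0. After division by √c the similarity extends to an element of O(𝕍). ∎

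For a balanced cube define

$$\Delta=\langle V,V_{123}\rangle+\langle V_1,V_{23}\rangle+\langle V_2,V_{13}\rangle+\langle V_3,V_{12}\rangle,\qquad V(t)=\sum_I V_I\prod_{i\in I}t_i .$$

Such multi-affine generating polynomials are standard in the study of principal minors; see [AV]. By (1),

$$\langle V(t),V(t)\rangle=2\Delta\, t_1t_2t_3 .$$

Setting t_i = ∞ will mean taking the coefficient of t_i.

**Lemma 2.** *A cube is fundamental if and only if it has a balanced lift with Δ = 0.*

*Proof.* If Δ = 0, then V(t) is identically null. For generic θ_i, the spheres [V(t)] with t_i ∈ {0,θ_i,∞} form the required array.

Conversely, take an array and any lift of its corners. The middle sphere on an edge is [V+θV_i] with θ ≠ 0. It touches the middle sphere [V_j+θ′V_{ij}] on a neighbouring parallel edge, so θ = r_{ij}θ′. Going round four parallel edges gives (2).

Now take a balanced lift. All edges in direction i then have the same parameter θ_i. By (F1), the central sphere of the bottom face lies in the plane spanned by V(θ₁,0,0) and V(θ₁,∞,0). It also lies in the plane spanned by V(0,θ₂,0) and V(∞,θ₂,0). So it is [V(θ₁,θ₂,0)]. Similarly, the central sphere of the top face is [V(θ₁,θ₂,∞)]. These two spheres touch, and the inner product of the two vectors is θ₁θ₂Δ. ∎

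**Lemma 3 (the eighth sphere).** *Take a balanced lift of Cauchy data on {0,1}³ with ⟨V₁,V₂⟩ = 1. Let Π = span(V,V₁,V₂,V₁₂). Let u, a, b be the components of V₃, V₁₃, V₂₃ in Π^⊥, and let Γ be their Gram determinant.*

*The fundamental completions correspond bijectively to the vectors z ∈ Π^⊥ with*

$$z\perp u,a,b,\qquad |z|^2=\Gamma .$$

*The Π-component of V₁₂₃ is determined by the data, and its Π^⊥-component is*

$$w=\frac{\langle u,b\rangle a+\langle u,a\rangle b-\langle a,b\rangle u+z}{|u|^2}.\tag{3}$$

*Proof.* Recall that u ≠ 0. Put

$$P=V+sV_1+tV_2+stV_{12},\qquad Q=V_3+sV_{13}+tV_{23}+stV_{123}.$$

By Lemma 2 we must solve ⟨P,Q⟩ = ⟨Q,Q⟩ = 0 identically. Any solution is a cube, since ⟨V_k,V₁₂₃⟩ = −⟨V_{ik},V_{jk}⟩ ≠ 0. Both equations already hold for s = 0 and for t = 0.

The four remaining coefficients of ⟨P,Q⟩ prescribe the inner products of V₁₂₃ with V, V₁, V₂, V₁₂. This fixes its Π-component. Now write

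$$Q=\alpha V+\beta V_1+\gamma V_2+\delta V_{12}+U,\qquad U=u+sa+tb+stw,$$

and set f = β−sα and g = γ−tα. The equation ⟨P,Q⟩ = 0 reads δ = tf+sγ = sg+tβ. The functions β, γ, δ are affine in each variable, so f = f(s) and g = g(t). Moreover,

$$\langle Q,Q\rangle=2(\beta\gamma-\alpha\delta)+|U|^2=2f(s)g(t)+|U|^2 .$$

This vanishes on both axes. It therefore vanishes identically exactly when |u|²|U|² = |u+sa|²|u+tb|². Comparing coefficients gives

$$|u|^2\langle a,w\rangle=|a|^2\langle u,b\rangle,\qquad |u|^2\langle b,w\rangle=|b|^2\langle u,a\rangle,$$

$$|u|^2\big(\langle u,w\rangle+\langle a,b\rangle\big)=2\langle u,a\rangle\langle u,b\rangle,\qquad |u|^2|w|^2=|a|^2|b|^2.$$

The first three equations say that w has the form (3) with z ⊥ u, a, b. The fourth then says that |z|² = Γ. ∎

We have Γ > 0 exactly when the seven given vectors are linearly independent. So for n = 2, 3 there is always exactly one fundamental completion.

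For n = 5, orient 𝕍 and put

$$\chi=\det(V,V_1,V_2,V_3,V_{12},V_{13},V_{23},V_{123}).$$

A change of balanced lift has the form V_I ↦ μ(∏_{i∈I}t_i)V_I, and multiplies χ by μ⁸(t₁t₂t₃)⁴. Permuting the directions leaves χ unchanged. The sign of χ is the **chirality**. In the normalisation of Lemma 3, the Gram determinant of the eight vectors is Γ|z|²/|u|⁴, so

$$\chi=\pm\Gamma/|u|^2 .\tag{4}$$

If Γ > 0 there are two fundamental completions. They have opposite chirality, and are exchanged by the reflection in the span of the seven vectors.

Call a fundamental cube **positive** if n ∈ {2,3}, or if n = 5 and χ ≥ 0. In these three dimensions all Cauchy data on {0,1}³ have exactly one positive completion. It depends continuously on the data, since it is locally bounded and is characterised by closed conditions.

*Remark.* For a merely correlated completion, only the inner products of V₁₂₃ with the six vectors V_i, V_{ij} are prescribed. The span of these vectors contains span(V₁,V₁₂,V₃,V₁₃) ≅ ℝ^{2,2}. For independent data, the remaining component of V₁₂₃ thus has a prescribed length in a Euclidean space of dimension n−3. This length is positive, by Lemma 3 applied in a larger dimension. This gives the (n−4)-sphere mentioned in §1.

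## 3. Proof of Theorem B

Two finite spheres touch exactly when X−X′ is singular, that is, a real multiple of vv\* with v ∈ 𝕂².

Let M be Hermitian of size m+2, with lower right block X. Let v^i ∈ 𝕂² consist of the last two entries of column i. Equation (M) is a step of Gaussian elimination, which is equally valid over ℍ. So the value M_I at the vertex I is the Schur complement of the principal block M^{II}, whatever the order of the steps. In particular,

$$X_I=X-v^I(M^{II})^{-1}(v^I)^*,\qquad v^I=(v^i)_{i\in I}.\tag{5}$$

**Lemma 4.** *Let m = 3. Suppose that all M^{II} are invertible and that the X_I with |I| ≤ 2 are Cauchy data. Then (5) is a positive fundamental cube. For n = 5 this holds for a suitable orientation of 𝕍, which we fix from now on.*

*Proof.* Each of X_i−X_j and X−X_{ij} is invertible exactly when the matrix (v^i,v^j) is. Applying this to the three matrices M_k shows that (5) is a cube.

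Choose a small θ ≠ 0. For t ∈ {∞,θ,0}³, define X(t) by (5), with I = {i : t_i ≠ ∞} and with M^{ii} replaced by M^{ii}+t_i. For a row in direction i, eliminate the other indices first. The row takes the form

$$X',\qquad X'-\frac{v'v'^*}{\mu+\theta},\qquad X'-\frac{v'v'^*}{\mu}.$$

These spheres touch pairwise. Along an edge v′ ≠ 0, so they are distinct there. Hence the cube is fundamental.

For n = 5, choose the normalised balanced lift to be a rational function of the real coordinates of M. By (4), the rational functions χ and Γ/|u|² have equal squares. So they agree up to a sign that is independent of M. Orient 𝕍 to make this sign +. ∎

This proves that the first condition of Theorem B implies the second. For the converse, let X be a complex of finite spheres whose cubes are all positive.

**Edges.** Each nonzero vector v^i in the image of X−X_i determines a unique real M^{ii} ≠ 0 with X−X_i = v^i(v^i)\*/M^{ii}.

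**Squares.** Choose such vectors v^i and v^j. The matrices v = (v^i,v^j) and Y = X−X_{ij} are invertible, because diagonal pairs do not touch. Thus N = v\*Y⁻¹v is the unique matrix with Y = vN⁻¹v\*.

Since X_i touches X_{ij}, some x ≠ 0 satisfies Yx = v^i q/M^{ii}, where q = (v^i)\*x. Here q ≠ 0, and multiplication by (v^i)\*Y⁻¹ gives N^{ii} = M^{ii}. Similarly N^{jj} = M^{jj}. So there is a unique M^{ij} for which (5) holds on the square, namely (v^i)\*Y⁻¹v^j.

With this entry, (M) prescribes

$$v^i_j=v^i-v^jM^{ji}/M^{jj}=(X_j-X_{ij})(X-X_{ij})^{-1}v^i.\tag{6}$$

This is an invertible transport from the image of X−X_i to the image of X_j−X_{ij}. It depends only on the spheres.

**Cubes.** Choose v¹, v², v³ at the lowest vertex of a cube. The preceding steps give a Hermitian 5×5 matrix M for which (5) holds whenever |I| ≤ 2.

We claim that M^{33}_{12} ≠ 0. Otherwise replace M^{33} by M^{33}+ε. By Lemma 4, the positive completion of the perturbed data is

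$$X_{12}-v^3_{12}(v^3_{12})^*/\varepsilon .$$

By continuity this tends to the finite sphere X₁₂₃ as ε → 0. But v³₁₂ does not depend on ε, and it is nonzero because (v²₁,v³₁) is invertible. This is a contradiction.

Lemma 4 and the uniqueness of positive completions now show that (5) holds on the whole cube. By the uniqueness in the step for squares, the entries attached to the three upper squares are those of the Schur complements M_k. Also (v^i_j)_k = (v^i_k)_j, since both are part of the Schur complement M_{jk}.

**The lattice.** Choose v^i on every edge of the i-th coordinate axis, and transport it by (6) to all parallel edges. The step for cubes shows that the result is independent of the path. Define M^{ii} on edges and M^{ij} on squares as above. Each instance of (M) involves a single edge, square or cube, and has been verified. ∎

*Remark (dCKP).* Define τ by τ_i = M^{ii}τ. Expanding τ_{ij} and τ₁₂₃ by (M) gives

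$$(\tau\tau_{123}+\tau_1\tau_{23}-\tau_2\tau_{13}-\tau_3\tau_{12})^2-4(\tau_{12}\tau_{13}-\tau_1\tau_{123})(\tau_2\tau_3-\tau\tau_{23})=-4\tau^4\,\big|\mathrm{Im}(M^{12}M^{23}M^{31})\big|^2 .$$

For 𝕂 = ℝ this is the dCKP equation of [BS2].

## 4. Coalescing directions

Now let n be arbitrary. Call a family of vectors (V_I) on {0,1}^m **tame** if it is a limit of balanced lifts of complexes. Some of its vectors may be zero. Tame families form a closed set, and their restrictions to faces are tame. Their vectors are null, are orthogonal along edges, and satisfy (1). Bounds on vectors refer to a fixed auxiliary norm on 𝕍.

**Lemma 5.** *Consider a tame family on {0,1}³.*

*(a) Both |⟨V₁,V₂₃⟩+⟨V₂,V₁₃⟩| and |⟨V,V₁₂₃⟩+⟨V₃,V₁₂⟩| are at most*

$$2\,|\langle V_1,V_2\rangle\langle V_{13},V_{23}\rangle|^{1/2}.$$

*(b) The vector V₁₂₃ is bounded in terms of an upper bound for the other seven vectors and a positive lower bound for |⟨V₁,V₂⟩|.*

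*The same holds after permuting the directions.*

*Proof.* (a) It suffices to treat a balanced lift of a cube. For I ⊂ {1,2} put E_I(t) = V_I+tV_{I∪{3}}. For adjacent I and J, equation (1) gives

$$\langle E_I(s),E_J(t)\rangle=c_{IJ}(s-t),\qquad c_{IJ}\neq0 .$$

Let J and K be the two neighbours of I. Then E_J(t)/c_{IJ} − E_K(t)/c_{IK} is orthogonal to the isotropic plane spanned by V_I and V_{I∪{3}}. By (F1) its square is nonnegative. So the quadratic polynomial ⟨E_J(t),E_K(t)⟩ does not change sign, and its discriminant is nonpositive. The two diagonals {J,K} give the two inequalities.

(b) By (1) and (a), the inner products of V₁₂₃ with V, V₁, V₂, V₁₂ are bounded. So its component in their span Π is bounded. Since V₁₂₃ is null, its component in the Euclidean space Π^⊥ is bounded too. The bound is uniform, because Π ranges over a compact family of subspaces of signature (2,2). ∎

**Lemma 6.** *Consider a tame family in four directions 1, 1′, 2, 3. Assume that the seven lower vectors of each of the cubes 123 and 1′23 are lifts of Cauchy data.*

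*(a) All sixteen vectors are bounded, locally uniformly in the vectors with |I| ≤ 2.*

*(b) If V₁ = V_{1′}, V_{11′} = 0 and V₁₃ = V_{1′3}, then*

$$\langle V_{123},V_{1'23}\rangle=\frac{\langle V_{13},V_{23}\rangle}{\langle V_1,V_2\rangle}\,\langle V_{12},V_{1'2}\rangle .\tag{7}$$

*(c) If in addition V₁₂ = V_{1′2}, then V₁₂₃ = V_{1′23}.*

*Proof.* (a) Apply Lemma 5(b) to the four cubes at the origin. Then apply it to the cube based at the vertex 1, using ⟨V₁₂,V₁₃⟩ ≠ 0.

(b) First consider any tame family in directions 1, 1′, k with V₁ = V_{1′}, V_{11′} = 0 and ⟨V₁,V_k⟩ ≠ 0. The vector V_{11′k} is orthogonal to V_{1k}. It is orthogonal to V₁ by (1). It is orthogonal to V by Lemma 5(a), since ⟨V₁,V_{1′}⟩ = 0. By (F1) it lies in

$$\mathrm{span}(V,V_1)\cap\mathrm{span}(V_1,V_{1k})=\mathbb R V_1 .$$

Its inner product with V_k is given by (1). Hence

$$V_{11'k}=-\frac{\langle V_{1k},V_{1'k}\rangle}{\langle V_1,V_k\rangle}\,V_1.\tag{8}$$

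In our family, (8) with k = 3 gives V_{11′3} = 0. We may therefore apply (8) with k = 2 both at the origin and at the vertex 3. This gives V_{11′2} = λV₁ and V_{11′23} = λ′V₁₃, where

$$\lambda=-\frac{\langle V_{12},V_{1'2}\rangle}{\langle V_1,V_2\rangle},\qquad \lambda'=-\frac{\langle V_{123},V_{1'23}\rangle}{\langle V_{13},V_{23}\rangle}.$$

Equation (1) on the square with vertices 12, 11′2, 123, 11′23 reads

$$0=\lambda'\langle V_{12},V_{13}\rangle+\lambda\langle V_1,V_{123}\rangle=(\lambda'-\lambda)\langle V_{12},V_{13}\rangle .$$

So λ = λ′, which is (7).

(c) By (7), the null vectors V₁₂₃ and V_{1′23} are orthogonal. Both lie in span(V₁₃,V₂₃)^⊥, so they are proportional by (F2). Both have inner product −⟨V₁₃,V₂₃⟩ ≠ 0 with V₃, so they are equal. ∎

### Standard data

Write 𝕍 = ℝ^{n,1} ⊕ span(o,ω), with o and ω null and ⟨o,ω⟩ = −1. For y ∈ ℝ^{n,1} put

$$S(y)=o+y+\tfrac12\langle y,y\rangle\,\omega,\qquad\text{so that}\quad \langle S(y),S(y')\rangle=-\tfrac12\langle y-y',y-y'\rangle .$$

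Choose unit vectors ν_i ∈ ℝⁿ and put p_i = (ν_i,1) ∈ ℝ^{n,1}. Choose y_{ij} ∈ ℝ^{n,1} orthogonal to p_i and p_j, with y_{ij} = 0 whenever ν_i = ν_j. The associated *standard data* are

$$V=\omega,\qquad V_i=p_i,\qquad V_{ij}=\langle p_i,p_j\rangle\, S(y_{ij}).\tag{9}$$

They are a balanced lift of Cauchy data exactly when the ν_i are distinct and y_{ij}−y_{ik} ∉ ℝp_i for all distinct i, j, k. We then call them *regular*.

Any standard data on a finite index set are a limit of regular ones. To see this, perturb the ν_i so that they are distinct, and project each y_{ij} to the new space p_i^⊥∩p_j^⊥. Then perturb the y_{ij} within these spaces. This achieves regularity, because in ℝ^{n,1} we have p_i^⊥ = (p_i^⊥∩p_j^⊥) ⊕ ℝp_i, with the first summand Euclidean of dimension n−1 ≥ 1.

Let 𝒟 be the space of regular standard data in three directions. All Cauchy data on {0,1}³ are Lie equivalent to an element of 𝒟. Indeed, span(V₁,V₂,V₃) is nondegenerate. Its orthogonal complement contains V, and hence also a null vector o with ⟨o,V⟩ = −1.

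For an orthonormal frame e = (e₁,…,e₄) in ℝⁿ, define D(e) ∈ 𝒟 by

$$\nu_i=e_i\quad(i=1,2,3),\qquad y_{12}=(e_3,0),\qquad y_{13}=(e_4,0),\qquad y_{23}=0 .$$

Its seven vectors form a basis of the span of e₁, …, e₄, (0,1), o and ω.

## 5. Proofs of Theorems A(2) and C

**Proposition 7.** *Suppose that for every m a dense set of Cauchy data on {0,1}^m extends to correlated complexes. Then there is a continuous map F: 𝒟 → 𝕍 such that V₁₂₃ = F(D) completes each D to a balanced lift of a fundamental cube.*

*Proof.* **Step 1: construction.** We use Λ = 𝒟×{1,2,3} as a set of lattice directions, and define standard data on it. Put ν_{(D,i)} = ν_i(D). For distinct λ = (D,i) and μ = (D′,j) with i ≤ j, define y_{λμ} as follows.

* If i = j or ν_λ = ν_μ, put y_{λμ} = 0.
* Otherwise let y_{λμ} be the Euclidean orthogonal projection of y_{ij}(D) to p_λ^⊥∩p_μ^⊥.

The triple {D}×{1,2,3} then carries the data D.

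Let Λ₀ ⊂ Λ be finite and let ε > 0. By the hypothesis and Lemma 1, we can choose a balanced lift of a complex with direction set Λ₀ whose vectors with |I| ≤ 2 are within ε of these standard data.

The pairs (Λ₀,ε) form a directed set, with Λ₀ increasing and ε decreasing. Fix an ultrafilter on it that contains all tails. For finite I ⊂ Λ, let V_I be the limit of the chosen vectors along this ultrafilter, whenever it exists.

By Lemma 5(b), the limits exist on every triple of directions that carries regular data. By Lemma 6(a), they exist on every four-element union of two such triples. These limit families are tame. Define

$$F(D)=V_{\{D\}\times\{1,2,3\}} .$$

Since D is regular, F(D) completes it to a balanced lift of a cube.

**Step 2: continuity.** For D′ ≠ D and 0 ≤ k ≤ 3 put

$$T_k=\{(D',i):i\le k\}\cup\{(D,i):i>k\}.$$

Then V_{T₀} = F(D) and V_{T₃} = F(D′).

Let D′ → D. The data on each T_k tend to D, so they are eventually regular. The vector on the pair {(D,k),(D′,k)} is ⟨p_k(D),p_k(D′)⟩o, which tends to 0.

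By Lemma 6(a), the tame families on T_{k−1}∪T_k stay bounded. Each of their limit points satisfies the hypotheses of Lemma 6(c). Hence V_{T_k}−V_{T_{k−1}} → 0 for k = 1, 2, 3, and so F(D′) → F(D).

**Step 3: linearity in V₁₂.** Suppose that D and D′ differ only in y₁₂. Let x and x′ be their vectors V₁₂, and write F(x), F(x′) for F(D), F(D′).

The triples T₁, T₂, T₃ all carry the data D′. So V_{T₁} = F(x′) by Lemma 6(c). Lemma 6(b), applied to T₀∪T₁, gives

$$\langle F(x),F(x')\rangle=\rho\,\langle x,x'\rangle,\qquad \rho=\frac{\langle V_{13},V_{23}\rangle}{\langle V_1,V_2\rangle}\ne0.\tag{10}$$

Now keep everything but y₁₂ fixed. Put

$$E=\mathrm{span}(V_1,V_2)^\perp,\qquad E'=\mathrm{span}(V_{13},V_{23})^\perp .$$

These are Lorentzian spaces of the same dimension, with x ∈ E and F(x) ∈ E′. The parameter y₁₂ ranges over p₁^⊥∩p₂^⊥ with at most two points removed. So the multiples of the vectors x are dense in the light cone of E.

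Choose a basis of E among the vectors x. By (10), F maps it to a basis of E′, and this defines a linear similarity R: E → E′ with factor ρ. By (10) again, F(x)−Rx is orthogonal to this basis of E′. Hence F(x) = Rx for all x.

**Step 4: Δ = 0.** We have V ∈ E and V₃ ∈ E′. For all x, equation (1) gives

$$\langle V_3,Rx\rangle=-\langle V_{13},V_{23}\rangle=\rho\langle V,x\rangle=\langle RV,Rx\rangle .$$

So RV = V₃.

The quadratic form ξ ↦ ⟨ξ,Rξ⟩ vanishes on the light cone of E, because V₁₂ touches V₁₂₃. It therefore equals κ⟨ξ,ξ⟩ for a constant κ. By polarisation,

$$\langle V,F(x)\rangle+\langle V_3,x\rangle=2\kappa\langle V,x\rangle=-2\kappa\langle V_1,V_2\rangle .$$

Thus Δ does not depend on y₁₂. On the other hand, Lemma 5(a) gives

$$|\Delta|\le4\,|\langle V_2,V_3\rangle\langle V_{12},V_{13}\rangle|^{1/2}.$$

Let y₁₂ tend to the point of p₁^⊥∩p₂^⊥ that is congruent to y₁₃ modulo p₁. The right side tends to 0. Hence Δ = 0, and the cube is fundamental by Lemma 2. ∎

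**Proof of Theorem A(2).** Suppose that the assertion fails for some n ≥ 4. Then the hypothesis of Proposition 7 holds.

For an orthonormal 4-frame e, take the component of F(D(e)) orthogonal to the seven vectors of D(e). It is a vector of ℝⁿ orthogonal to e₁, …, e₄, and it depends continuously on e. It is nonzero by Lemma 3, since the seven vectors are independent and so |z|² = Γ > 0.

After normalising this vector, the Eckmann–Whitehead theorem with r = 4 forces n = 5. ∎

**Proof of Theorem C.** By Theorem A(2), n ∈ {2,3,5}. In Step 1 above, order each Λ₀ so that (D,i) precedes (D′,j) whenever i < j, and choose complexes that obey Φ. Since Φ is continuous, [F(D)] = Φ(D) for every D ∈ 𝒟 in its domain. By Proposition 7 these cubes are fundamental.

The hypothesis on Φ is preserved under conjugation by Lie transformations, and all Cauchy data are Lie equivalent to elements of 𝒟. So every cube produced by Φ is fundamental. ∎

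## 6. Proof of Theorem A(1)

"Almost all M" will mean all 𝕂-Hermitian matrices of size m+2 outside a proper real algebraic subset.

By the steps for edges and squares in §3, all Cauchy data consisting of finite spheres arise from some M through (5). So the Cauchy data of almost all M form a dense semialgebraic set, which contains an open dense set.

For almost all M, formula (5) defines a complex. Indeed, the conditions are Zariski open, and they hold when the upper m×m block is the identity and the v^i are pairwise independent. By Lemma 4 all cubes of this complex are positive. For n = 2, 3 it is the only fundamental extension, by Lemma 3.

Let n = 5. Reflect the data, extend them, and reflect back. For generic data this gives a second extension, which differs from the first because Γ > 0. Two observations show that there are no others.

**(i)** *For m = 4 and almost all M, the ten vectors V_i, V_{ij} span 𝕍.*

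One example of Cauchy data suffices. In (9) take ν_i = e_i for i = 1, …, 4. The orthogonal complement of p₁, …, p₄ in ℝ^{5,1} is a Euclidean plane. Choose the y_{ij} to be six distinct points of this plane, not all on one circle or line. Then the S(y_{ij}) span the orthogonal complement of p₁, …, p₄ in 𝕍. This proves (i).

In a fundamental complex, (1) and Δ = 0 express the inner products of V₁₂₃₄ with these ten vectors through vectors V_J with |J| ≤ 3. So they determine V₁₂₃₄.

Passing from M to a Schur complement is a surjective rational map. Hence, for any m and almost all M, (i) holds on every four-dimensional face of (5). By induction on |I|, a fundamental extension whose cubes at the origin are all positive coincides with (5). The mirror statement also holds for generic data.

**(ii)** *For m = 4 and almost all M, the four cubes at the origin of any fundamental extension have the same chirality.*

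Fix a nonconstant choice of the four chiralities. Each V_{ijk} is then a rational function of M. It is either the value given by (5), or the reflection of that value in the span of its seven lower vectors. By (i), the only candidate for V₁₂₃₄ is rational as well. The remaining requirements say that finitely many rational functions vanish or do not vanish. So this choice of chiralities either extends for almost all M or fails for almost all M.

Suppose that it extends for almost all M, and hence for a dense set of Cauchy data. Name the directions 1, 1′, 2, 3 so that the cubes 123 and 1′23 have opposite chirality. Let the data tend to the standard data in which both cubes carry D(e) and V_{11′} = 0.

By Lemma 6(a) and (c), a subsequence of the extensions converges, and V₁₂₃ = V_{1′23} in the limit. The two determinants χ therefore have the same limit. This limit is nonzero by (4), which contradicts the choice of opposite chiralities. This proves (ii).

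For general m, any two triples of directions are joined by a chain in which consecutive triples lie in a common four-element set. By (ii), for generic data all cubes at the origin have the same chirality. By the consequence of (i), the extension is one of the two constructed above. ∎
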